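\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Optimal Submodular Maximization under\\ Hyperfinite Packing Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

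\begin{document}
\maketitle

\begin{abstract}
A monotone submodular function can be maximized within the optimal ratio $1-1/e$ under a cardinality, knapsack or matroid constraint. For matchings and other packing constraints the multilinear relaxation cannot be rounded without loss, and the standard guarantees are $1/2$ for matchings and $\Theta(1/k)$ for $k$-set packing. We show that $1-1/e-\eps$ is achievable in polynomial time whenever the graph of interactions between the constraints comes from a hyperfinite class. This covers $b$-matching and $k$-set packing on planar graphs, minor-free graphs and classes of polynomial expansion, with unbounded degrees, capacities and edge multiplicities. The ratio is optimal, and so are the bicriteria and curvature guarantees that follow from it. Some hypothesis on the graph is needed: for local packing constraints on cubic graphs, we prove that the value oracle threshold lies strictly below $1-1/e$. Together, these results determine which graph classes closed under topological minors allow ratios arbitrarily close to $1-1/e$.

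\medskip
\noindent\textbf{keywords:} submodular function, matching constraint, set packing, planar graph, hyperfinite class, bicriteria optimization
\end{abstract}

\section{Introduction}\label{sec:intro}

Submodular functions model objectives with diminishing returns, such as coverage and welfare. A function $f\colon 2^\cN\to\mathbb{R}$ on a finite ground set $\cN$ is \emph{submodular} if
\[
 f(S\cup\{u\})-f(S)\ \ge\ f(T\cup\{u\})-f(T)\qquad\text{whenever } S\subseteq T\subseteq\cN\setminus\{u\},
\]
and it is \emph{monotone} if adding elements never lowers its value. Non-negative monotone submodular functions can be maximized within $1-1/e$ under a cardinality, knapsack or matroid constraint~\cite{NWF,Svi,CCPV}, and no better ratio is possible with polynomially many queries~\cite{NW}.

Feldman and Kuhnle~\cite{FK} studied these constraints, and convex ones, in the bicriteria setting. There, an $(\alpha,\beta)$-approximation obtains an $\alpha$ fraction of the optimum and may violate the constraint by a factor of $\beta$. For monotone objectives the best trade-off is essentially $\alpha=1-e^{-\beta}$. For non-monotone objectives, the optimal ratio at $\beta=1$ was recently characterized by Chen et al.~\cite{Chen}. All these constraints allow a fractional solution to be rounded with essentially no loss in the multilinear extension. This paper asks when optimal guarantees remain possible without that property.

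We consider \emph{packing systems}, in which each element uses a few resources and each resource restricts the set of chosen elements that use it. Two resources are adjacent in the \emph{interaction graph} if some element uses both. Three lines of work lead to this model.
\begin{itemize}
\item In submodular matching, the resources are the vertices of a multigraph and the elements are its edges. The bipartite case is the basic example of an intersection of two matroids. Local search gives $1/2-\eps$ for two matroids~\cite{LSV} and for $b$-matchings~\cite{FNSW}. We know of no better published ratio for matchings, even in planar graphs.
\item In $k$-set packing, each element uses up to $k$ resources. Both rounding~\cite{BKNS,CVZ} and local search~\cite{Ward,FW} give ratios of order $1/k$. On general instances, $O(\log k/k)$ is the best possible even for linear objectives unless $\mathrm{P}=\mathrm{NP}$~\cite{HSS}.
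\item For linear objectives, planarity removes such losses, by the methods of Lipton and Tarjan~\cite{LT} and Baker~\cite{Baker}. Neither method applies directly here. A few high-degree vertices in a separator may carry all of the value. Dynamic programming over a tree decomposition fails because $f$ may couple elements that are far apart in the graph.
\end{itemize}

\subsection{Our Results}\label{ssc:results}

A class of graphs is \emph{hyperfinite} if deleting an arbitrarily small fraction of the vertices breaks its graphs into components of bounded size. The \emph{frequency} of a packing system is the largest number of resources used by one element. We allow three kinds of resources. A \emph{$b$-bounded} resource imposes an arbitrary down-closed constraint that admits at most $b$ elements. A \emph{capacity} resource imposes an arbitrary cardinality bound. A \emph{knapsack} resource bounds the total size of its elements. Section~\ref{sec:prelim} has the formal definitions, and Table~\ref{tbl:results} lists the results.

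\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l}
\textbf{Interaction graph} & \textbf{Setting} & \textbf{Ratio}\\\hline
Hyperfinite & Matching, $b$-matching & $1-1/e$\quad(Theorem~\ref{thm:main}); \textit{$1/2$ by \cite{LSV,FNSW}}\\
 & $k$-set packing & $1-1/e$\quad(Theorem~\ref{thm:main}); \textit{$\Theta(1/k)$ by \cite{BKNS,Ward}}\\
 & Curvature $c$ & $1-c/e$\quad(Corollary~\ref{cor:variants})\\
 & Integer violation $\beta$ & $1-e^{-\beta}$\quad(Corollary~\ref{cor:variants})\\
 & Knapsacks, loads up to $2$ & $1-1/e$\quad(Theorem~\ref{thm:main})\\\hline
Cubic & $3$-bounded resources & $(1-1/e-\delta_0)$-hard\quad(Theorem~\ref{thm:hard})
\end{tabular}
\caption{Our guarantees, up to an arbitrarily small $\eps$. Earlier ratios, which hold for all graphs, are in italics. The first four rows are optimal.}\label{tbl:results}
\end{table}

\paragraph{Algorithmic Results.} The main theorem allows an additional linear term, on which it loses only $\eps$.

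\begin{theorem}\label{thm:main}
Fix a hyperfinite class $\cG$, integers $k,b\ge1$ and $\eps\in(0,1)$. There is a randomized polynomial time algorithm with the following guarantee. It receives a non-negative monotone submodular function $f$, a non-negative linear function $\ell$, and a packing system of frequency at most $k$ whose interaction graph is in $\cG$ and whose resources are $b$-bounded, capacity or knapsack resources. It returns a set $S$ such that, for every feasible set $O$,
\[
 \bE[f(S)+\ell(S)]\ \ge\ (1-\eps)\big[(1-1/e)f(O)+\ell(O)\big].
\]
The set $S$ obeys all $b$-bounded and capacity resources, and uses at most twice the budget of every other resource.
\end{theorem}

With $\ell=0$ this gives a feasible $(1-1/e-\eps)$-approximation for $b$-matching and $k$-set packing. The ratio cannot be improved even for matchings in a forest of stars, since that case contains the submodular welfare problem~\cite{MSV}. We assume no relation between $f$ and the graph.

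\paragraph{Inapproximability Results.} Sparsity of the interaction graph is not enough for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:hard}
There is a constant $\delta_0>0$ for which the following holds. Consider packing systems of frequency $2$ with $3$-bounded resources and a cubic interaction graph. Every $(1-1/e-\delta_0)$-approximation algorithm for maximizing a non-negative monotone submodular function over such systems, even a randomized one, needs $\exp(\Omega(\sqrt{|\cN|}))$ value queries for infinitely many sizes $|\cN|$.
\end{theorem}

For classes closed under topological minors the two theorems are complementary (Corollary~\ref{cor:dichotomy}). Ratios arbitrarily close to $1-1/e$ are achievable exactly when the class misses some graph of maximum degree at most $3$.

\paragraph{Techniques and Their Origins.} We decompose the graph according to a fractional solution. Pairs of resources that share much fractional mass form a graph of bounded degree, which we cut into small parts. Hyperfiniteness lets us orient the remaining pairs so that they rarely cause conflicts. Each part then picks a whole bundle of elements, independently of the other parts. The parts depend on the fractional solution, while the right fractional solution depends on the parts. We resolve this circularity by online gradient ascent over one lifted polytope that describes all potential parts at once.

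Several ingredients are known. The polytope is a weak form of the Sherali--Adams lift~\cite{SA}. The weight $e^{t-1}$ in Section~\ref{sec:warmup} comes from continuous greedy~\cite{CCPV} and non-oblivious local search~\cite{FiW}. Online linear optimization has been applied to such first-order inequalities for convex constraints in~\cite{Zhang,PA,AL,Chen}. Random partitions of bounded-degree graphs with strongly sublinear separators are due to Dvo\v{r}\'ak~\cite{Dvo}. Deleting conflicting elements follows the pattern of contention resolution~\cite{BKNS,CVZ}.

Two limitations should be stated. First, the exponent of the running time depends on $\cG,k,b$ and $\eps$, and it is very large. Second, we do not determine the best ratio for matchings in arbitrary graphs, and we do not improve the non-monotone bounds of~\cite{FK}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Packing Systems}

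A packing system on $\cN$ has a finite set $V$ of resources. Each $v\in V$ has a set $\cN_v\subseteq\cN$ of elements that \emph{use} it, and a non-empty down-closed family $\cI_v\subseteq2^{\cN_v}$. A set $S$ is \emph{feasible} if $S\cap\cN_v\in\cI_v$ for every $v$. The interaction graph is the simple graph on $V$ in which $v$ and $v'$ are adjacent when $\cN_v\cap\cN_{v'}\ne\varnothing$.

A resource $v$ is \emph{$b$-bounded} if all sets in $\cI_v$ have size at most $b$. It is a \emph{knapsack} if $\cI_v$ consists of the sets $X\subseteq\cN_v$ whose load $\sum_{u\in X}a_{v,u}$ is at most $1$, for given positive sizes $a_{v,u}$. A \emph{capacity} resource is a knapsack in which all sizes are equal. A knapsack is \emph{$\delta$-wide} if all its sizes are at most $\delta$.

We access $f$ through a value oracle, and assume that membership in $\cI_v$ can be tested efficiently. We discard elements that are infeasible on their own and resources that no element uses.

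\subsection{Hyperfinite Classes}

\begin{definition}
A class $\cG$ of graphs is \emph{hyperfinite} if it is closed under subgraphs and, for every $\theta>0$, there is an integer $C_\cG(\theta)\ge1$ with the following property. From every $G\in\cG$ one can delete at most $\theta|V(G)|$ vertices so that every remaining component has at most $C_\cG(\theta)$ vertices.
\end{definition}

Suppose that the $m$-vertex graphs of a subgraph-closed class have balanced separators of size $O(m^{1-\sigma})$ for some $\sigma>0$. Recursive separation then shows that the class is hyperfinite~\cite{LT}. This applies to planar graphs, to graphs excluding a fixed minor~\cite{AST}, and to classes of polynomial expansion~\cite{DN}. Isolated vertices do not affect the property, so we assume that $\cG$ is closed under adding them.

\subsection{Additional Notation}

We write $f(X\mid S)=f(X\cup S)-f(S)$ and $f(u\mid S)=f(\{u\}\mid S)$. For monotone submodular $f$, the value $f(X\mid S)$ is non-increasing in $S$ and subadditive in $X$. We also write
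\[
 g=f+\ell,\qquad \opt=\max_{O\text{ feasible}}\big\{(1-1/e)f(O)+\ell(O)\big\}.
\]
The following fact is standard.

\begin{observation}\label{obs:sample}
Let $f$ be non-negative, monotone and submodular. If a random set $A'\subseteq A$ contains each element of $A$ with probability at least $p$, then $\bE[f(A')]\ge p\,f(A)$.
\end{observation}
\begin{proof}
Order $A$, and let $A_u$ be the set of predecessors of $u$. By submodularity, $f(A')\ge f(\varnothing)+\sum_{u\in A'}f(u\mid A_u)$. Now take expectations.
\end{proof}

\section{Warmup}\label{sec:warmup}

This section explains why we work with bundles, and proves the inequality that produces the ratio $1-1/e$.

Consider a $4$-cycle, and let $f(S)$ count how many of its two perfect matchings meet $S$. Every matching has value at most $1$. However, the multilinear extension has value $3/2$ at the fractional matching with all coordinates $1/2$ (this example appears in~\cite{FPT}). The constraint correlates opposite edges, and the multilinear extension ignores that correlation.

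If the interaction graph has small components and the resources are bounded, there is an easy remedy. Treat each feasible subset of a component as a single bundle, and choose one bundle per component. This is a partition matroid constraint, so~\cite{CCPV} applies. In our setting the components are not known in advance. We therefore need a guarantee for an \emph{arbitrary} choice of independent bundles, with an error term that measures how poor the choice is.

Let $E_1,\dots,E_m$ be disjoint subsets of $\cN$. Let $Z_i\subseteq E_i$ be independent random sets, and put $Z=\bigcup_iZ_i$. Give each index $i$ an independent uniform time $t_i\in[0,1]$, and let $R_t=\bigcup_{i:\,t_i<t}Z_i$. The \emph{score} of a set $X\subseteq E_i$ is the number
\[
 s_i(X)=\int_0^1e^{t-1}\,\bE[f(X\mid R_t\setminus E_i)]\,dt .
\]

\begin{lemma}\label{lem:bundles}
For every $O\subseteq\bigcup_iE_i$,
\[
 (1-1/e)f(O)\ \le\ \bE[f(Z)]+\sum_{i=1}^m\big(s_i(O\cap E_i)-\bE[s_i(Z_i)]\big).
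\]
\end{lemma}
\begin{proof}
Let $\Phi(t)=\bE[f(R_t)]$. The expected value of a union of independently included bundles is multilinear in their inclusion probabilities. Hence $\Phi'(t)=\sum_i\bE[f(Z_i\mid R_t\setminus E_i)]$. Since $Z_i$ is independent of $R_t\setminus E_i$, we get
\[
 \sum_i\bE[s_i(Z_i)]=\int_0^1e^{t-1}\Phi'(t)\,dt .
\]
Monotonicity and submodularity give $\sum_if(O\cap E_i\mid R_t\setminus E_i)\ge f(O\mid R_t)\ge f(O)-f(R_t)$. Therefore
\[
 \sum_is_i(O\cap E_i)\ge(1-1/e)f(O)-\int_0^1e^{t-1}\Phi(t)\,dt .
\]
Subtract the first display from the second. The lemma follows because
\[
 \int_0^1e^{t-1}\big(\Phi(t)+\Phi'(t)\big)\,dt=\Phi(1)-\Phi(0)/e\le\bE[f(Z)].\qedhere
\]
\end{proof}

\section{Bounded and Wide Resources}\label{sec:core}

This section proves the core case of Theorem~\ref{thm:main}. Section~\ref{sec:general} derives the full theorem from it.

\begin{proposition}\label{prop:core}
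Fix a hyperfinite class $\cG$, integers $k,b\ge1$ and $\eps\in(0,1)$. There are $\delta>0$ and a randomized polynomial time algorithm with the following guarantee. Suppose that the resources are divided into $b$-bounded resources and $\delta$-wide knapsacks, that each element uses at most $k$ resources of each kind, and that the interaction graph induced on the bounded resources is in $\cG$. Then the algorithm returns a feasible set $S$ with $\bE[g(S)]\ge(1-\eps)\,\opt$.
\end{proposition}

If an element uses no bounded resource, we give it a private $1$-bounded resource. This adds only an isolated vertex to the graph on the bounded resources. We denote that graph by $G$.

Section~\ref{ssc:split} gives two tools for splitting $G$. Section~\ref{ssc:round} uses them to round a lifted relaxation, and Section~\ref{ssc:repair} makes the rounded set feasible. Section~\ref{ssc:full} presents the full algorithm.

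\subsection{Splitting a Weighted Graph}\label{ssc:split}

The first lemma handles edges of small weight.

\begin{lemma}\label{lem:order}
For all $\gamma,\Lambda>0$ there is $\eta>0$ with the following property. Let $G\in\cG$ have non-negative edge weights that sum to at most $\Lambda$ at each vertex. Call an edge \emph{light} if its weight is less than $\eta$. One can order $V(G)$ in polynomial time so that, at every vertex, the light edges to earlier vertices have total weight at most $\gamma$.
\end{lemma}
\begin{proof}
Let $\theta=\gamma/(4\Lambda)$ and $\eta=\gamma/(2C_\cG(\theta))$. Consider any non-empty $U\subseteq V(G)$, and delete at most $\theta|U|$ vertices of $G[U]$ to leave components of size at most $C_\cG(\theta)$. The edges at deleted vertices weigh at most $\theta|U|\Lambda=\gamma|U|/4$. There are at most $|U|C_\cG(\theta)/2$ other edges, and the light ones among them weigh at most $\gamma|U|/4$.

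Thus the light edges of $G[U]$ weigh at most $\gamma|U|/2$, and some vertex has light weight at most $\gamma$ in $G[U]$. Starting from $U=V(G)$, repeatedly place such a vertex last among the vertices of $U$, and remove it from $U$.
\end{proof}

The edges that are not light are called \emph{heavy}. They form a graph of maximum degree at most $\Lambda/\eta$, to which the second lemma applies. It is an algorithmic version, for hyperfinite classes, of the fractional fragility studied in~\cite{Dvo}. Appendix~\ref{app:partition} contains a proof.

\begin{lemma}\label{lem:partition}
For all $\Delta\ge1$ and $\zeta\in(0,1)$ there is an integer $C$ with the following property. Given $H\in\cG$ of maximum degree at most $\Delta$, one can sample in polynomial time a partition of $V(H)$ into parts of size at most $C$, such that each edge joins two different parts with probability at most $\zeta$.
\end{lemma}

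We now fix the constants. Let $\sigma=\eps^2/192$. Take $\eta$ from Lemma~\ref{lem:order} with $\gamma=\sigma/k$ and $\Lambda=kb$. Take $C$ from Lemma~\ref{lem:partition} with $\Delta=\Lambda/\eta$ and $\zeta=\eps/(4k)$. Finally, let $\delta=\sigma^3/(4kCb)$.

\subsection{The Relaxation and Its Rounding}\label{ssc:round}

For each non-empty set $P$ of at most $C$ bounded resources, let $\cN_P=\bigcup_{v\in P}\cN_v$. Let $\cF_P$ be the family of feasible subsets of $\cN_P$. Every member of $\cF_P$ has at most $Cb$ elements. The polytope $\cK$ consists of the non-negative vectors $\vy$, with coordinates $x_u$ for $u\in\cN$ and $y_{P,X}$ for $X\in\cF_P$, that satisfy
\begin{align*}
 \textstyle\sum_{X\in\cF_P}y_{P,X}&=1&&\text{for every }P,\\
 \textstyle\sum_{X\in\cF_P:\,u\in X}y_{P,X}&=x_u&&\text{for every $P$ and }u\in\cN_P,\\
 \textstyle\sum_{u\in\cN_v}a_{v,u}x_u&\le1&&\text{for every wide resource }v.
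\end{align*}
This description has polynomial size. Let $D$ be the number of coordinates; all of them lie in $[0,1]$. Each feasible set $O$ defines a point $\vy^O\in\cK$, in which $x$ is the characteristic vector of $O$ and $y_{P,O\cap\cN_P}=1$ for all $P$.

Taking $P=\{v\}$ shows that $\sum_{u\in\cN_v}x_u\le b$ for every bounded resource $v$. Hence the edge weights
\[
 z_{vv'}=\sum_{u\in\cN_v\cap\cN_{v'}}x_u
\]
sum to at most $kb$ at each vertex of $G$, and Lemma~\ref{lem:order} applies to them.

Algorithm~\ref{alg:round} turns a point $\vy\in\cK$ into a set $Z$, which may be infeasible. It also computes a direction $\vw$ in which to move $\vy$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Bundle Rounding}$(\vy)$}\label{alg:round}
Order $V(G)$ by Lemma~\ref{lem:order}, using the weights $z$.\\
For each element $u$, let its \emph{home} $h(u)$ be the earliest bounded resource that it uses.\\
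Sample a partition $\Pi$ of $V(G)$ by applying Lemma~\ref{lem:partition} to the graph of heavy edges.\\
Call $u$ \emph{cut} if it uses a bounded resource $v$ such that $h(u)v$ is a heavy edge joining different parts of $\Pi$.\\
\For{each $P\in\Pi$, independently}{
 Let $E_P$ be the set of elements that are not cut and have their home in $P$.\\
 Draw $X_P\in\cF_P$ with probabilities $y_{P,X}$, and let $Z_P\gets X_P\cap E_P$.\\
 Draw $t_P$ uniformly from $[0,1]$.
}
Draw $t$ uniformly from $[0,1]$. Let $Z\gets\bigcup_PZ_P$ and $R\gets\bigcup_{P:\,t_P<t}Z_P$.\\
For $P\in\Pi$ and $X\in\cF_P$, let $w_{P,X}\gets e^{t-1}f(X\cap E_P\mid R\setminus E_P)+\ell(X\cap E_P)$. Set all other coordinates of $\vw$ to $0$.\\
\Return $Z$, together with its bundles $Z_P$, and $\vw$.
\end{algorithm}

\begin{lemma}\label{lem:linear}
Let $O$ be a feasible set attaining $\opt$. For every $\vy\in\cK$,
\[
 (1-\eps/4)\,\opt\ \le\ \bE[g(Z)]+\bE\big[\inner{\vw}{\vy^O-\vy}\big].
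\]
\end{lemma}
\begin{proof}
Condition on $\Pi$, and let $O'$ be the set of elements of $O$ that are not cut. The sets $E_P$ are disjoint, they cover $O'$, and $E_P\subseteq\cN_P$. Let $s_P$ denote the scores of Section~\ref{sec:warmup} for the bundles $Z_P$. The expectation of $w_{P,X}$ is $s_P(X\cap E_P)+\ell(X\cap E_P)$, so
\[
 \bE\big[\inner{\vw}{\vy^O-\vy}\big]=\sum_{P\in\Pi}\big(s_P(O'\cap E_P)-\bE[s_P(Z_P)]\big)+\ell(O')-\bE[\ell(Z)].
\]
By Lemma~\ref{lem:bundles}, this is at least $(1-1/e)f(O')+\ell(O')-\bE[g(Z)]$.

Now average over $\Pi$. Each element is cut with probability at most $k\zeta=\eps/4$. Observation~\ref{obs:sample}, applied to $(1-1/e)f+\ell$, completes the proof.
\end{proof}

\subsection{Restoring Feasibility}\label{ssc:repair}

Throughout this section $\vy$ and $\Pi$ are fixed. An element $u\in E_P$ is a \emph{guest} of a bounded resource $v$ if $u$ uses $v$ and $v\notin P$. The choice of homes makes guests rare.

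\begin{observation}\label{obs:guests}
For each bounded resource $v$, the probability that $Z$ contains a guest of $v$ is at most $\sigma/k$.
\end{observation}
\begin{proof}
Let $u$ be a guest of $v$. Its home $h(u)$ precedes $v$ and lies in a different part. Since $u$ is not cut, the edge $h(u)v$ is light. Thus the sum of $x_u$ over all guests of $v$ is at most the weight of the light edges from $v$ to earlier vertices. This weight is at most $\gamma=\sigma/k$. Every guest $u$ belongs to $Z$ with probability $x_u$, so the union bound applies.
\end{proof}

We \emph{repair} $Z$ as follows. Declare each part \emph{active} independently with probability $1-\sigma$, and let $A$ be the union of the bundles of the active parts. An element $u\in Z_P$ is kept if all three of the following conditions hold.
\begin{enumerate}
\item[(a)] The part $P$ is active.
\item[(b)] No bounded resource used by $u$ has a guest in $Z\setminus Z_P$.
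\item[(c)] The load of $A$ is at most $1$ in every wide resource used by $u$.
\end{enumerate}
Let $S$ be the set of kept elements.

\begin{observation}\label{obs:feasible}
The set $S$ is feasible.
\end{observation}
\begin{proof}
Conditions (a) and (c) take care of the wide resources. Suppose that a bounded resource $v$ is used by kept elements $u\in Z_P$ and $u'\in Z_{P'}$ with $P\ne P'$. At least one of the two parts, say $P'$, does not contain $v$. Then $u'$ is a guest of $v$ in $Z\setminus Z_P$, which contradicts (b) for $u$. Hence $S\cap\cN_v$ is contained in a single bundle, and every bundle is feasible.
\end{proof}

\begin{lemma}\label{lem:survive}
For every part $P$, every possible value $B$ of $Z_P$ and every $u\in B$, we have $\Pr[u\notin S\mid Z_P=B]\le3\sigma$.
\end{lemma}
\begin{proof}
Condition (a) fails with probability $\sigma$. The set $Z\setminus Z_P$ is independent of $Z_P$, so by Observation~\ref{obs:guests} condition (b) fails with probability at most $\sigma$.

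Consider a wide resource used by $u$. Each bundle contributes at most $Cb\delta=\sigma^3/(4k)\le\sigma/2$ to its load. The load from the active parts other than $P$ is a sum of independent variables in $[0,Cb\delta]$. Its mean is at most $1-\sigma$, so its variance is at most $Cb\delta$. An overload requires this sum to exceed $1-\sigma/2$. By Chebyshev's inequality, this has probability at most $4Cb\delta/\sigma^2=\sigma/k$. Thus (c) fails with probability at most $\sigma$.
\end{proof}

Lemma~\ref{lem:survive} does not immediately bound the loss in $g$, because an element might be deleted precisely when its marginal value is large. The usual argument of~\cite{CVZ} requires independently sampled elements, whereas ours arrive in bundles. We use the following lemma instead.

\begin{lemma}\label{lem:delete}
Let $g$ be non-negative, monotone and submodular. Let $Z_1,\dots,Z_m$ be independent random subsets of disjoint sets, and let $S$ be a random subset of $Z=\bigcup_iZ_i$. Suppose that $\Pr[u\notin S\mid Z_i=B]\le\tau$ for every $i$, every possible value $B$ of $Z_i$ and every $u\in B$. Then $\bE[g(S)]\ge(1-4\sqrt\tau)\,\bE[g(Z)]$.
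\end{lemma}
\begin{proof}
Give the bundles fresh uniform times $t_i\in[0,1]$, independent of one another and of $Z_1,\dots,Z_m,S$. Order $Z$ by these times, using a fixed order inside each bundle. Let $\mu_u\ge0$ be the marginal value of $u\in Z$ with respect to its predecessors. Then $g(Z)=g(\varnothing)+\sum_{u\in Z}\mu_u$, and submodularity gives $g(S)\ge g(\varnothing)+\sum_{u\in S}\mu_u$. It therefore suffices to show, conditioned on $Z_i=B$, that for all $u\in B$ and $s>0$,
\begin{equation}\label{eq:level}
 \Pr[\mu_u>s\text{ and }u\notin S]\ \le\ 4\sqrt\tau\,\Pr[\mu_u>s].
\end{equation}
Indeed, integrating~\eqref{eq:level} over $s$, averaging over $B$ and summing over the elements bounds the expected loss by $4\sqrt\tau\,\bE[g(Z)]$.

Let $B'$ be the set of predecessors of $u$ in $B$. For a set $J$ of indices other than $i$, define
\[
 q(J)=\Pr\Big[g\Big(u\Bigm| B'\cup\bigcup\nolimits_{j\in J}Z_j\Big)>s\Big].
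\]
By submodularity, $q$ is non-increasing. By submodularity and independence, $q(J_1\cup J_2)\le q(J_1)q(J_2)$ for disjoint $J_1$ and $J_2$. Let $p(t)=\bE[q(\{j\ne i:t_j<t\})]$. This is the probability that $\mu_u>s$ given $t_i=t$, and it is non-increasing in $t$.

We claim that $p(t)\le p(t/2)^2$. Let $J_1=\{j\ne i:t_j<t/2\}$ and $J_2=\{j\ne i:t/2\le t_j<t\}$. Given $J_1$, the set $J_2$ contains each remaining index independently, with a probability that does not depend on $J_1$. Thus $\bE[q(J_2)\mid J_1]$ is non-decreasing in $J_1$, while $q(J_1)$ is non-increasing. Harris' inequality gives
\[
 p(t)\le\bE[q(J_1)q(J_2)]\le\bE[q(J_1)]\cdot\bE[q(J_2)]=p(t/2)^2 .
\]

Put $\pi=\Pr[\mu_u>s]=\int_0^1p(t)\,dt$. Since $p$ is non-increasing, $p(t/2)\le2\pi/t$, and so $p(t)\le4\pi^2/t^2$. The event $u\notin S$ is independent of $t_i$ and has probability at most $\tau$. Hence the left side of~\eqref{eq:level} is at most
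\[
 \int_0^\infty\min\{\tau,\,4\pi^2/t^2\}\,dt=4\pi\sqrt\tau .\qedhere
\]
\end{proof}

Since $4\sqrt{3\sigma}=\eps/2$, the last two lemmata give the following bound for every $\Pi$.

\begin{corollary}\label{cor:repair}
The repaired set satisfies $\bE[g(S)]\ge(1-\eps/2)\,\bE[g(Z)]$.
\end{corollary}

\subsection{The Full Algorithm}\label{ssc:full}

It remains to make the last term of Lemma~\ref{lem:linear} small on average. That term is linear in $\vy^O-\vy$, and the polytope $\cK$ does not depend on the partition. We can therefore use online gradient ascent~\cite{Zin}.

Let $M=Cb\cdot\max_ug(u\mid\varnothing)$. Every coordinate of $\vw$ lies in $[0,M]$. Singletons are feasible, so $M\le2Cb\cdot\opt$. If $M=0$ then $g$ is constant and we return $\varnothing$. Otherwise we run Algorithm~\ref{alg:full}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{\textsc{Lifted Ascent}}\label{alg:full}
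Let $T\gets\lceil(8DCb/\eps)^2\rceil$, $\lambda\gets1/(M\sqrt T)$ and $\vy_1\gets\vy^\varnothing$.\\
\For{$j=1$ \KwTo $T$}{
 Let $(Z^{(j)},\vw_j)\gets\textsc{Bundle Rounding}(\vy_j)$.\\
 Repair $Z^{(j)}$ as in Section~\ref{ssc:repair} to obtain $S^{(j)}$.\\
 Let $\vy_{j+1}$ be the Euclidean projection of $\vy_j+\lambda\vw_j$ onto $\cK$.
}
\Return a set maximizing $g$ among $S^{(1)},\dots,S^{(T)}$.
\end{algorithm}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
The output is feasible by Observation~\ref{obs:feasible}. Both $D$ and $T$ are polynomial, and each projection is a convex quadratic program of polynomial size. Thus the algorithm runs in polynomial time.\footnote{The analysis is written for exact real numbers. Sampling with polynomially many bits, and rounding each vector to polynomially many bits before projecting it, causes an exponentially small relative error that can be absorbed in $\eps$.}

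Let $O$ attain $\opt$. Projection onto $\cK$ does not increase the distance to $\vy^O$, so
\[
 \|\vy_{j+1}-\vy^O\|^2\le\|\vy_j-\vy^O\|^2-2\lambda\inner{\vw_j}{\vy^O-\vy_j}+\lambda^2DM^2 .
\]
Sum over $j$ and use $\|\vy_1-\vy^O\|^2\le D$. In every execution,
\[
 \frac1T\sum_{j=1}^T\inner{\vw_j}{\vy^O-\vy_j}\le\frac{D}{2\lambda T}+\frac{\lambda DM^2}{2}=\frac{DM}{\sqrt T}\le\frac\eps4\,\opt .
\]
Apply Lemma~\ref{lem:linear} to iteration $j$, conditioned on $\vy_j$, and average over $j$. This gives $\frac1T\sum_j\bE[g(Z^{(j)})]\ge(1-\eps/2)\,\opt$. By Corollary~\ref{cor:repair}, the expected value of the output is at least $(1-\eps/2)^2\opt\ge(1-\eps)\,\opt$.
\end{proof}

\section{General Capacities and Knapsacks}\label{sec:general}

Proposition~\ref{prop:core} does not cover capacities between $b$ and $1/\delta$. Raising $b$ does not help, because $\delta$ depends on $b$. Instead, we find a range of sizes that the optimal solution barely uses, and discard it.

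\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b_0=b$. Given $b_i$, let $\delta_i$ be the constant of Proposition~\ref{prop:core} for $\cG$, $k$, $b_i$ and $\eps/2$, and let $b_{i+1}=\max\{b_i,\lceil1/\delta_i\rceil\}$. Put $I=\lceil2k/\eps\rceil$. For each $i\in\{0,\dots,I-1\}$ we build a new system. The $b$-bounded resources are kept, and every other resource $v$, which is a knapsack, is treated as follows.
\begin{itemize}
\item Elements $u$ with $a_{v,u}\in[1/b_{i+1},1/b_i)$ are deleted from the ground set.
\item The resource $v$ is replaced by two knapsacks with budget $1$ and the same sizes. The first is used by the elements with $a_{v,u}\ge1/b_i$, and it is $b_i$-bounded. The second is used by the elements with $a_{v,u}<1/b_{i+1}$, and it is $\delta_i$-wide.
\end{itemize}
The frequency does not grow. The interaction graph on the bounded resources is a subgraph of the original interaction graph. Thus Proposition~\ref{prop:core} applies. We run its algorithm for every $i$ and return the best set found.

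Each original knapsack has load at most $2$. In a capacity resource all sizes are equal, so at most one of its two replacements is used by any element, and its load is at most $1$.

Let $O$ attain $\opt$. Its undeleted elements form a feasible set in each new system. The ranges $[1/b_{i+1},1/b_i)$ are disjoint, so every element is deleted for at most $k$ values of $i$. Apply Observation~\ref{obs:sample} with a uniformly random $i$. It shows that, for some $i$, the new value of $\opt$ is at least $1-\eps/2$ times the old one. For that $i$, the expected value obtained is at least $(1-\eps/2)^2\opt\ge(1-\eps)\,\opt$.
\end{proof}

We now derive the remaining rows of Table~\ref{tbl:results}. A function $f$ with $f(\varnothing)=0$ has \emph{curvature} at most $c$ if $f(u\mid\cN\setminus\{u\})\ge(1-c)f(\{u\})$ for every $u$.

\begin{corollary}\label{cor:variants}
In the setting of Theorem~\ref{thm:main}, suppose that all resources are $b$-bounded or capacity resources. Then there are polynomial time algorithms for maximizing $f$ with the following guarantees.
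\begin{enumerate}
\item A $(1-c/e-\eps)$-approximation, when $f$ has curvature at most $c$.
\item A $(1-e^{-\beta}-\eps,\beta)$-bicriteria approximation for every fixed integer $\beta\ge1$. Its output is a union of $\beta$ feasible sets.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first part we use the decomposition of~\cite{SVW}. Let $\ell(S)=\sum_{u\in S}f(u\mid\cN\setminus\{u\})$. Then $f-\ell$ is non-negative, monotone and submodular, and $\ell(O)\ge(1-c)f(O)$ for every $O$. Apply Theorem~\ref{thm:main} to $f-\ell$ and $\ell$, and note that
\[
 (1-1/e)\big(f(O)-\ell(O)\big)+\ell(O)\ge(1-c/e)f(O).
\]

For the second part, run the algorithm $\beta$ times with accuracy $\eps/\beta$ and $\ell=0$. Each run has the objective $f(\cdot\mid S)$, where $S$ is the union of the earlier outputs. Let $O$ be optimal for $f$. Since $f(O\mid S)\ge f(O)-f(S)$, each run multiplies the bound on the expected gap $f(O)-\bE[f(S)]$ by $r=1-(1-\eps/\beta)(1-1/e)$. We have $r\le1$ and $r\le1/e+\eps/\beta$, so $r^\beta\le e^{-\beta}+\eps$.
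\end{proof}

Both guarantees are optimal with polynomially many value queries, already for a single cardinality constraint. See~\cite{SVW} for the first and~\cite[Section~4]{FK} for the second.

\section{Inapproximability Results}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. The construction uses expanders to force many elements to agree on a common state, as in~\cite{PY}. The objective nests two copies of a standard hard function for the ratio $1-1/e$ (compare~\cite{NW,MSV,FK}). The inner copy penalizes agreement, except on a hidden solution.

Fix $c_0\in(0,1]$ for which there are infinitely many cubic graphs $H$ in which every vertex set $U$ with $|U|\le|V(H)|/2$ has at least $c_0|U|$ outgoing edges. Let $H$ be such a graph with $m$ edges, so $|V(H)|=2m/3$. Set
\[
 \kappa=\min\{c_0/4,\,1/40\},\qquad\xi=\kappa/20,\qquad L=\ln(1/\xi),\qquad K=\lceil2L/\xi\rceil .
\]

The ground set is $\cN=[m]\times E(H)\times[K]\times[K]$. We call the four entries of an element its \emph{copy}, \emph{edge}, \emph{state} and \emph{label}. There is a resource for every copy $i$ and vertex $v$ of $H$, used by the elements of copy $i$ whose edge is incident to $v$. This resource admits a set if the set has at most one element per edge and all its elements have the same state. The frequency is $2$, the resources are $3$-bounded, and the interaction graph consists of $m$ copies of $H$.

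For $S\subseteq\cN$, let $\rho_{i,s}(S)$ be the number of elements of $S$ with copy $i$ and state $s$, divided by $m$. Define
\[
 \Gamma_0(p)=\min\{1-\xi,\,1-e^{-p}\},\qquad f_0(S)=\Gamma_0\Big(\frac1m\sum_{i,s}\Gamma_0\big(\rho_{i,s}(S)\big)\Big).
\]

\begin{lemma}\label{lem:decoy}
Every feasible set $S$ has $f_0(S)\le1-e^{\kappa-1}\le1-1/e-\kappa/e$.
\end{lemma}
\begin{proof}
Fix a copy $i$ and write $\rho_s=\rho_{i,s}(S)$. It suffices to prove $\sum_s(1-e^{-\rho_s})\le1-\kappa$. Feasibility gives $\sum_s\rho_s\le1$, and we are done if $\sum_s\rho_s\le1-\kappa$. Assume therefore that fewer than $\kappa m$ edges of this copy are unused.

Let $U_s$ be the set of endpoints of the edges used with state $s$. The sets $U_s$ are disjoint, and every edge leaving one of them is unused. Also, $\sum_s|U_s|\ge\frac23(1-\kappa)m$. If every $U_s$ had size at most $|V(H)|/2$, there would be at least $\frac{c_0}{2}\sum_s|U_s|\ge c_0m/4\ge\kappa m$ unused edges.

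Hence some $U_s$ has more than $m/3$ vertices, and it touches more than $m/2$ edges. All used edges among these have state $s$, so $\rho_s\ge1/2-\kappa\ge1/4$. For this state, $\rho_s-(1-e^{-\rho_s})\ge e^{-1/4}-3/4>1/40\ge\kappa$, which proves the claim.
\end{proof}

We now plant a good solution. For $p\in[0,1]$ and $q\ge0$, let
\[
 \psi(p)=\begin{cases}e^{-p}&\text{if }p\le\xi,\\ e^{-\xi}(1+\xi-p)&\text{if }p\ge\xi,\end{cases}
 \qquad\Gamma(p,q)=\min\{1-\xi,\,1-\psi(p)e^{-q}\}.
\]
The function $\psi$ is positive, decreasing and convex, and $\psi(p)\le e^{-p}$. Therefore
\begin{equation}\label{eq:agree}
 \Gamma(p,q)=\Gamma_0(p+q)\qquad\text{whenever }p\le\xi\text{ or }p+q\ge L .
\end{equation}

Choose a state $s_i$ for every copy $i$, and a label for every pair of a copy and an edge. All choices are uniform and independent. Let $O$ contain, for each copy $i$ and each edge, the element with state $s_i$ and the chosen label. This set is feasible. Let $p_i(S)$ be the number of elements of $S\cap O$ in copy $i$, divided by $m$. Define
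\[
 h_i(S)=\Gamma\big(p_i(S),\,\rho_{i,s_i}(S)-p_i(S)\big),\qquad
 f(S)=\Gamma\Big(\frac1m\sum_ih_i(S),\ \frac1m\sum_i\sum_{s\ne s_i}\Gamma_0\big(\rho_{i,s}(S)\big)\Big).
\]

\begin{observation}\label{obs:planted}
The function $f$ is monotone and submodular, takes values in $[0,1]$, and has $f(O)\ge1-2\xi$.
\end{observation}
\begin{proof}
Let $p$ and $q$ be non-negative monotone submodular set functions with $p\le1$. Then $\psi(p)$ and $e^{-q}$ are non-negative, non-increasing and supermodular, and hence so is their product. Truncation by a constant preserves monotone submodularity. Thus $\Gamma(p,q)$ is monotone and submodular, and so is $\Gamma_0(q)=\Gamma(0,q)$. Applying this at both levels proves the first claim, and the range of $f$ is clear.

Finally, $\psi(1)\le\xi$ gives $h_i(O)=1-\xi$. Then $\psi(1-\xi)\le2\xi$ gives $f(O)\ge1-2\xi$.
\end{proof}

\begin{lemma}\label{lem:hidden}
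For every fixed $S\subseteq\cN$, we have $\Pr[f(S)\ne f_0(S)]\le(m+1)e^{-\xi^2m/2}$.
\end{lemma}
\begin{proof}
Fix $i$ and condition on $s_i$. If $\rho_{i,s_i}(S)<L$, then $p_i(S)$ is an average of $m$ independent indicators, and its mean is $\rho_{i,s_i}(S)/K\le\xi/2$. By Hoeffding's inequality it exceeds $\xi$ with probability at most $e^{-\xi^2m/2}$. By~\eqref{eq:agree}, it follows that $h_i(S)=\Gamma_0(\rho_{i,s_i}(S))$ for all $i$, except with probability $me^{-\xi^2m/2}$.

When these equalities hold, the two arguments of $\Gamma$ in $f(S)$ sum to the fixed number $W=\frac1m\sum_{i,s}\Gamma_0(\rho_{i,s}(S))$, and the first argument equals $Y=\frac1m\sum_i\Gamma_0(\rho_{i,s_i}(S))$. If $W\ge L$, then~\eqref{eq:agree} gives $f(S)=f_0(S)$. Otherwise, $Y$ is an average of $m$ independent variables in $[0,1]$, and its mean is $W/K\le\xi/2$. Hence $Y\le\xi$ except with probability $e^{-\xi^2m/2}$, and~\eqref{eq:agree} applies again.
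\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $\delta_0=\kappa/10$, and consider an algorithm that makes at most $Q$ queries. Fix its random bits and run it on $f_0$. The constraints do not depend on the hidden choices, so neither do its queries or its output. By Lemma~\ref{lem:hidden}, the functions $f$ and $f_0$ agree on all these sets, except with probability at most $\nu=(Q+1)(m+1)e^{-\xi^2m/2}$. When they agree, the algorithm behaves identically on $f$.

By Lemma~\ref{lem:decoy}, the expected value of its output on $f$ is therefore at most $1-1/e-\kappa/e+\nu$. By Observation~\ref{obs:planted}, a $(1-1/e-\delta_0)$-approximation has expected value at least $(1-1/e-\delta_0)(1-2\xi)\ge1-1/e-\kappa/5$. Hence $\nu\ge\kappa/e-\kappa/5>0$, which forces $Q=e^{\Omega(m)}$. The theorem follows because $|\cN|=m^2K^2$.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\cG$ be a class of graphs closed under topological minors. The following are equivalent.
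\begin{enumerate}
\item Some graph of maximum degree at most $3$ is not in $\cG$.
\item For all $k$, $b$ and $\eps>0$, there is a randomized polynomial time $(1-1/e-\eps)$-approximation, in the value oracle model, for maximizing non-negative monotone submodular functions over packing systems with frequency at most $k$, with $b$-bounded and capacity resources, and with an interaction graph in $\cG$.
\end{enumerate}
\end{corollary}
\begin{proof}
A graph of maximum degree at most $3$ is a minor of $G$ if and only if it is a topological minor of $G$. Thus the first statement implies that $\cG$ excludes a minor. Then $\cG$ is hyperfinite, and Theorem~\ref{thm:main} gives the second statement. If the first statement fails, $\cG$ contains all cubic graphs, and Theorem~\ref{thm:hard} rules out the second.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:partition}}\label{app:partition}

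Let $J=\lceil9/\zeta\rceil$, $\rho=\Delta J$, $\theta=1/(2\Delta J\rho^J)$ and $C=C_\cG(\theta)$. In this appendix, a partition always has parts of size at most $C$, and it \emph{cuts} the edges that join different parts. We first treat unweighted graphs, then weighted graphs, and finally obtain a distribution.

\begin{observation}\label{obs:unweighted}
For every $U\subseteq V(H)$, one can find in polynomial time a partition of $U$ that cuts at most $|U|/(J\rho^J)$ edges of $H[U]$.
\end{observation}
\begin{proof}
Let $U'\subseteq U$ be non-empty. Apply hyperfiniteness to $H[U']$, and make each deleted vertex a singleton part. The resulting partition cuts at most $\theta\Delta|U'|$ edges. Hence one of its parts $Q$ has at most $2\theta\Delta|Q|$ edges to $U'\setminus Q$.

A non-empty set $Q$ with this property and $|Q|\le C$ can be found by exhaustive search. Starting from $U'=U$, repeatedly find such a set and remove it. In total, at most $2\theta\Delta|U|=|U|/(J\rho^J)$ edges are cut.
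\end{proof}

\begin{lemma}\label{lem:weighted}
Given positive edge weights $\omega$ on $H$ with total weight $\Omega$, one can find in polynomial time a partition of $V(H)$ that cuts weight at most $5\Omega/J$.
\end{lemma}
\begin{proof}
Isolated vertices become singleton parts. For every other vertex $v$, let $W(v)$ be the largest weight of an edge at $v$. Then $\sum_vW(v)\le2\Omega$. Call an edge \emph{negligible} if its weight is less than $W(v)/\rho$ for one of its endpoints $v$. The negligible edges weigh at most $\sum_v\Delta W(v)/\rho\le2\Omega/J$.

Let the level of $v$ be $\lfloor\log_\rho W(v)\rfloor$. The endpoints of a non-negligible edge have values of $W$ within a factor of $\rho$, so their levels differ by at most $1$. Group the levels into blocks of $J$ consecutive levels. There are $J$ possible offsets, and each non-negligible edge joins different blocks for at most one of them. Choose an offset for which such edges weigh at most $\Omega/J$.

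Apply Observation~\ref{obs:unweighted} to the vertex set $U$ of each block. Every edge of $H[U]$ weighs at most $\rho^J\min_{v\in U}W(v)$. Hence the weight cut inside $U$ is at most $\sum_{v\in U}W(v)/J$. Over all blocks this is at most $2\Omega/J$. Adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
We may assume that $H$ has an edge. Start with unit weights, and perform $T=\lceil J\log_2(2|E(H)|)\rceil$ rounds. In each round, find a partition by Lemma~\ref{lem:weighted} and double the weights of the edges that it cuts.

The final total weight is at most $|E(H)|(1+5/J)^T$. An edge that is cut in $r$ rounds has final weight $2^r$. Therefore
\[
 r\le\log_2|E(H)|+\frac{5T\log_2e}{J}\le\frac{9T}{J}\le\zeta T .
\]
A uniformly random one of the $T$ partitions thus cuts each edge with probability at most $\zeta$.
\end{proof}

\end{document}
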